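\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\eps{{\varepsilon}}
\newcommand\ii{{\mathrm{i}}}
\newcommand\HS{{\mathrm{HS}}}
\newcommand\tr{\operatorname{trace}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Localisation, one row at a time]{Random matrices: Localisation of the eigenvalues, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao and Vu bounded the mean square distance between the eigenvalues of a Wigner matrix and their classical locations, assuming a vanishing third moment. They deduced that the expected eigenvalues depend on the fourth moment of the entries. We give a short, self-contained proof of both results. It needs no third moment hypothesis and gives the essentially optimal bound
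$$ \E|\lambda_i(M_n)-\sqrt n\gamma_i|^2=O\big(n^{-1/3+\eps}\min(i,n+1-i)^{-2/3}\big), $$
known from the rigidity theorem of Erd\H{o}s, Yau and Yin. We reveal the matrix one row at a time while the spectral parameter moves along a line segment. The local semicircle law then follows from one supermartingale, using only the mean and variance of quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

We study the position of individual eigenvalues in the following model.

\begin{definition}[Wigner matrices]\label{def}
A \emph{Wigner matrix} is a random Hermitian matrix $M_n=(\zeta_{ij})_{1\le i,j\le n}$ whose entries $\zeta_{ij}$, $i\le j$, are independent and satisfy
$$ \E\zeta_{ij}=0,\qquad \E|\zeta_{ij}|^2=1,\qquad \E|\zeta_{ij}|^p\le C_p\quad\text{for all } p\ge1, $$
where the constants $C_p$ do not depend on $n,i,j$.
\end{definition}

This includes the matrices of Tao and Vu \cite{TV}. There the entries have exponentially decaying tails, and the real and imaginary parts of the off-diagonal entries are independent copies of an \emph{atom variable} $\eta$. It also includes real symmetric ensembles.

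Let $\lambda_1(M_n)\le\dots\le\lambda_n(M_n)$ be the eigenvalues, and put
$$ \rho_{sc}(t):=\frac1{2\pi}(4-t^2)_+^{1/2},\qquad F(E):=\int_{-\infty}^E\rho_{sc}(t)\,dt,\qquad \hat\imath:=\min(i,n+1-i). $$
The \emph{classical location} $\gamma_i\in[-2,2]$ is defined by $F(\gamma_i)=i/n$. The localisation theorem \cite[Theorem 1.3]{TV} says that if $\E\eta^3=0$, then
\begin{equation}\label{tv}
\E|\lambda_i(M_n)-\sqrt n\gamma_i|^2=O\big(\min(n^{-c}\,\hat\imath^{-2/3}n^{2/3},\ n^{1/3+\eps})\big)
\end{equation}
for all $i$, some absolute constant $c>0$ and any $\eps>0$. Its proof uses the three moment theorem, the determinantal structure of GUE, concentration of measure and the Tracy--Widom law. Soon afterwards, Erd\H{o}s, Yau and Yin \cite{EYY} proved their much stronger rigidity theorem. Our purpose is to give a simple proof of the following form of it.

\begin{theorem}[Localisation]\label{local}
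Let $M_n$ be a Wigner matrix and fix $\eps>0$ and $p\ge1$. Then, uniformly in $1\le i\le n$,
$$ \big(\E|\lambda_i(M_n)-\sqrt n\gamma_i|^p\big)^{1/p}=O\big(n^{-1/6+\eps}\,\hat\imath^{-1/3}\big). $$
In particular, \eqref{tv} holds for every fixed $c<1$, with no condition on the third moment.
\end{theorem}

Along the way we recover the rate of convergence $O(n^{-1/2-c})$ of \cite[Theorem 1.4]{TV}, with room to spare. Write $N_I$ for the number of eigenvalues of $M_n/\sqrt n$ in $I$.

\begin{theorem}[Rate of convergence]\label{rate}
For any Wigner matrix,
$$ \sup_{E\in\R}\Big|\frac1n\E N_{[-2,E]}-F(E)\Big|=O\Big(\frac{\log^4n}{n}\Big). $$
\end{theorem}

Sharper bounds are known here; see \cite{CMS,GNTT}.

The other main result of \cite{TV} is that changing the fourth moment moves the expected eigenvalues on the scale of their spacing.

\begin{theorem}[Necessity of four moments]\label{four}
Let $M_n,M_n'$ be Wigner matrices with $\E|\zeta_{ij}|^4=m_4$ and $\E|\zeta'_{ij}|^4=m_4'$ for all $i<j$, where $m_4\ne m_4'$ are constants. Put $\kappa:=|m_4-m_4'|/40$. For all sufficiently large $n$,
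$$ \sum_{i=1}^n|\E\lambda_i(M_n)-\E\lambda_i(M_n')|\ge\kappa n^{1/2}, $$
and there is an $i$ with $|\E\lambda_i(M_n)-\E\lambda_i(M'_n)|\ge\frac\kappa3\,\hat\imath^{-1/3}n^{-1/6}$.
\end{theorem}

In the model of \cite{TV} one has $m_4=2\E\eta^4+\frac12$, so this contains \cite[Theorem 1.6]{TV}. The precise dependence of a bulk eigenvalue on the fourth moment, conjectured in \cite{TV}, was later found by Landon and Sosoe \cite{LS}.

The statements above are thus known, and our contribution is the proof. Rigidity is normally deduced from the local semicircle law, for which there are two main approaches. The first analyses the stability of a self-consistent equation, bounds resolvent entries by an induction on scales, and reaches the optimal error by fluctuation averaging or a high moment estimate. Streamlined versions are in \cite{EKYY,BK,CMS,GNT,HKR}.

The second approach goes back to Pastur \cite{Pas} and follows the resolvent along a characteristic while the matrix evolves. It is very effective for Dyson Brownian motion \cite{HL,AH}, but for general entries the Gaussian component must then be removed by a comparison argument \cite{Erd}. The works closest to ours avoid this step by using other evolutions. Von Soosten and Warzel \cite{SW} use a diffusion, and obtain the weak law in the bulk for entries with sufficiently regular densities. Henheik and Knowles \cite{HK} use a jump process adapted to Erd\H{o}s--R\'enyi graphs.

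We use an evolution that is available for every entry distribution: the sequence of top left $k\times k$ corners of the matrix. At step $k$, the error in the trace of the resolvent can grow, in conditional mean, by a factor $1+\delta_k$. At the same step, the imaginary part of the spectral parameter shrinks by the factor $1-\delta_k$. The product of the two quantities therefore has little drift. Its increments are bounded, so a variance computation already gives exponential tails. No stability analysis, induction on scales, fluctuation averaging or comparison of ensembles is needed. Outlying eigenvalues are then excluded by one further use of the Schur complement formula. The only non-elementary result we quote is Burkholder's martingale inequality.

Several ingredients are borrowed.
\begin{itemize}
\item The use of a stopping time along a deterministic characteristic is as in \cite{HL,AH}. The Burgers-type equation for corners, which suggests our path, appears in \cite{ST}.
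\item Row-by-row martingales are classical \cite{BS}. Moving the spectral parameter after each rank one update is the idea of the barrier method \cite{BSS,CT}. The use of $\cosh$ follows Pinelis \cite{Pin}.
\item Section \ref{count-sec} is a version of Pleijel's inversion formula \cite{Ple}. Passing to a minor inside a high moment, as in Section \ref{norm-sec}, is a device used in \cite{GNT}.
\item Section \ref{four-sec} is the argument of \cite{TV}, included for completeness.
\end{itemize}
We are not aware of an earlier proof of the local law along the corners.

\medskip
{\it Notation.} We take $n$ large. Implied constants may depend on the $C_p$ and on fixed exponents such as $\eps,p,q$, and on nothing else. An event holds \emph{with overwhelming probability} if it fails with probability $O_K(n^{-K})$ for every $K$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. We set
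$$ W:=M_n/\sqrt n,\qquad \mu_i:=\lambda_i(W),\qquad L:=\log^2n. $$
The top left $k\times k$ corner of $W$ is $W_k$, and $\E_k$ is the expectation conditional on $W_k$.

\section{Proofs of Theorems \ref{local} and \ref{rate}}

Both theorems follow from the next two propositions.

\begin{proposition}[Counting function]\label{count}
With overwhelming probability, $N_{(-\infty,E]}=nF(E)+O(L^2)$ for all $E\in\R$.
\end{proposition}

\begin{proposition}[Spectral norm]\label{norm}
For any fixed $\eps>0$, one has $\|W\|\le2+n^{-2/3+\eps}$ with overwhelming probability.
\end{proposition}

Theorem \ref{rate} follows from Proposition \ref{count} by taking expectations. To deduce Theorem \ref{local}, work on the event where both propositions hold, the second with $\eps/2$ in place of $\eps$. Let $\tilde\mu_i$ be the point of $[-2,2]$ nearest to $\mu_i$. Since $N_{(-\infty,\mu_i)}<i\le N_{(-\infty,\mu_i]}$, we have
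$$ nF(\tilde\mu_i)=nF(\mu_i)=i+O(L^2). $$
The inverse of $F:[-2,2]\to[0,1]$ has derivative $O(\min(u,1-u)^{-1/3})$ at $u$. Hence
$$ |\tilde\mu_i-\gamma_i|=O\Big(n^{-2/3}\int_{\substack{0<v<n\\ v=i+O(L^2)}}\min(v,n-v)^{-1/3}\,dv\Big)=O(L^2n^{-2/3}\,\hat\imath^{-1/3}). $$
Indeed, if $\hat\imath$ exceeds a large multiple of $L^2$ then the integrand is $O(\hat\imath^{-1/3})$, and otherwise the integral is $O(L^{4/3})$.

If $\mu_i\ne\tilde\mu_i$, then $F(\mu_i)\in\{0,1\}$, so $\hat\imath=O(L^2)$, while $|\mu_i-\tilde\mu_i|\le n^{-2/3+\eps/2}$. In all cases $|\mu_i-\gamma_i|=O(n^{-2/3+\eps}\,\hat\imath^{-1/3})$. The exceptional event is negligible in $L^p$, by Cauchy--Schwarz and the crude bound $\E\|W\|_\HS^{2p}=O(n^p)$. This gives Theorem \ref{local}.

It remains to prove the two propositions.

\subsection{Adding a row}

Let $z=E+\ii y$ with $y>0$. The Stieltjes transform of the semicircle law,
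$$ w=w(z):=\int\frac{\rho_{sc}(t)}{z-t}\,dt, $$
satisfies $z=w+1/w$. With $b=b(z):=-\Im w>0$, this gives
\begin{equation}\label{yb}
y=b(|w|^{-2}-1),\qquad\text{so that}\qquad b\le|w|<1.
\end{equation}

For $0\le k<n$ write
$$ W_{k+1}=\begin{pmatrix}W_k&x\\x^*&h\end{pmatrix}, $$
where $W_0$ is the empty matrix, and set
\begin{equation}\label{RgA}
R:=(z-W_k)^{-1},\qquad g:=\frac1{z-h-x^*Rx},\qquad A:=1+x^*R^2x.
\end{equation}
The matrix $R$ is normal, $\|R\|\le1/y$, and $R-R^*=-2\ii yR^*R$. In particular we have the Ward identity
\begin{equation}\label{ward}
\|R\|_\HS^2=-y^{-1}\Im\tr R,
\end{equation}
which holds for the resolvent of any Hermitian matrix. The Schur complement formula reads
\begin{equation}\label{schur}
(z-W_{k+1})^{-1}=\begin{pmatrix}R&0\\0&0\end{pmatrix}+g\begin{pmatrix}Rx\\1\end{pmatrix}\begin{pmatrix}x^*R&1\end{pmatrix}.
\end{equation}
Since $\Im(1/g)=y(1+\|Rx\|^2)$, it follows that
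\begin{equation}\label{step}
\tr(z-W_{k+1})^{-1}=\tr R+gA,\qquad |gA|\le|g|(1+\|Rx\|^2)\le1/y.
\end{equation}

The pair $(x,h)$ is independent of $W_k$. We use this through the following standard estimate. Only the case $p=2$ is needed for Proposition \ref{count}.

\begin{lemma}[Quadratic forms]\label{quad}
For any deterministic $k\times k$ matrix $T$ and fixed $p\ge2$, we have $\E x^*Tx=\frac1n\tr T$ and
$$ \big\|x^*Tx-\tfrac1n\tr T\big\|_p=O(\|T\|_\HS/n). $$
\end{lemma}

\begin{proof}
Burkholder's inequality \cite{Bur}, combined with Minkowski's, gives $\|\sum_jd_j\|_p^2=O(\sum_j\|d_j\|_p^2)$ for martingale differences $d_j$. Apply this to
$$ d_j:=T_{jj}(|x_j|^2-\tfrac1n)+\bar x_j\sum_{l<j}T_{jl}x_l+x_j\sum_{l<j}T_{lj}\bar x_l, $$
whose sum is $x^*Tx-\frac1n\tr T$. The same inequality, applied to the two inner sums, gives $\|d_j\|_p^2=O\big(n^{-2}\sum_{l\le j}(|T_{jl}|^2+|T_{lj}|^2)\big)$.
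\end{proof}

\subsection{The local semicircle law}

Define
$$ D(z):=\tr(z-W)^{-1}-nw(z) $$
and
$$ \Omega:=\{z=E+\ii y:\ |E|\le2,\ 0<y\le1,\ nyb(z)\ge L^2\}. $$
Note that $y\ge L^2/n$ on $\Omega$.

\begin{proposition}[Local law]\label{law}
For each $z\in\Omega$, one has $|D(z)|\le L/y$ with overwhelming probability.
\end{proposition}

Fix $z\in\Omega$ and the corresponding $w,b$. Then $1/|w|\le|z|+1\le4$. For $0\le k\le n$ put
$$ z_k:=\frac1w+\frac knw,\qquad y_k:=\Im z_k,\qquad D_k:=\tr(z_k-W_k)^{-1}-kw,\qquad U_k:=y_kD_k. $$
Thus $U_0=0$ and $U_n=yD(z)$. By \eqref{yb},
$$ y_k=b\Big(|w|^{-2}-\frac kn\Big)=y+\Big(1-\frac kn\Big)b\in[y,2]. $$
With $\delta_k:=b/(ny_k)$, we therefore have
\begin{equation}\label{delta}
y_{k+1}=(1-\delta_k)y_k,\qquad \delta_k\le\frac1{ny_k}\le\frac12,\qquad \sum_{k<n}\delta_k\le\log\frac{y_0}{y_n}\le\log 2n.
\end{equation}

\begin{lemma}[One step]\label{one}
Let $0\le k<n$. On the event $|U_k|\le L$,
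$$ |\E_kU_{k+1}|\le|U_k|+O(\delta_k), $$
and $U_{k+1}-\E_kU_{k+1}$ is $O(1)$ and has conditional variance $O(\delta_k)$.
\end{lemma}

\begin{proof}
Write $\delta:=\delta_k$. Since $L^2\le nyb\le ny_kb$, the hypothesis $|D_k|\le L/y_k$ implies
\begin{equation}\label{small}
|D_k/n|\le b<1,\qquad |D_k/n|^2\le\delta.
\end{equation}
Let $R,g,A$ be as in \eqref{RgA}, at the point $z_{k+1}$, and put
$$ S:=(z_k-W_k)^{-1},\qquad a:=1+\tfrac1n\tr RS. $$
Then $R-S=-\frac wnRS$ and $\|R\|\le2/y_k$, so $\|R\|_\HS\le(1+\frac2{ny_k})\|S\|_\HS$. By \eqref{ward} and the identity $y_k+kb/n=b|w|^{-2}$,
$$ 1+\tfrac1n\|S\|_\HS^2=1+\frac{kb-\Im D_k}{ny_k}=\frac{n\delta}{|w|^2}-\frac{\Im D_k}{ny_k}. $$
This exact formula has two consequences. First, by \eqref{small} and $|w|\ge1/4$,
\begin{equation}\label{sizes}
\frac1n+\frac{\|S\|_\HS^2}{n^2}+\frac{\|R\|_\HS^2}{n^2}=O(\delta),\qquad a=O(n\delta)=O(1/y_k).
\end{equation}
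Second, keeping track of the leading constant and using \eqref{small} again,
\begin{equation}\label{key}
\frac{|w^2aD_k|}{n}\le\Big(1+\frac2{ny_k}\Big)\Big(\delta|D_k|+\frac{|D_k/n|^2}{y_k}\Big)=\delta|D_k|+O(\delta/y_k).
\end{equation}

The new row enters only through $A$ and
$$ \xi:=\frac1w-\frac1g=h+x^*Rx-\frac{k+1}nw. $$
Using $R-S=-\frac wnRS$, we compute
$$ \E_k\xi=\frac{D_k-wa}n,\qquad \E_kA-a=-\frac w{n^2}\tr R^2S. $$
By Lemma \ref{quad}, the conditional variances of $\xi$ and $A$ are $O(n^{-1}+n^{-2}\|R\|_\HS^2)$ and $O(n^{-2}\|R\|^2\|R\|_\HS^2)$ respectively. So \eqref{small} and \eqref{sizes} give
\begin{equation}\label{mom}
\begin{aligned}
\E_k\xi&=D_k/n+O(\delta),&\qquad \E_k|\xi|^2&=O(\delta),\\
\E_kA-a&=O(\delta/y_k),&\qquad \E_k|A-a|^2&=O(\delta/y_k^2).
\end{aligned}
\end{equation}

Now consider the increment $X:=D_{k+1}-D_k$. By \eqref{step} and \eqref{sizes},
$$ X=gA-wa=O(1/y_k). $$
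Since $g=w+w\xi g$, we also have the exact identities
\begin{align*}
X&=w(A-a)+w\xi\cdot gA\\
&=w(A-a)+w^2a\xi+w\xi X.
\end{align*}
The first, together with $|gA|\le2/y_k$ and \eqref{mom}, gives $\E_k|X|^2=O(\delta/y_k^2)$. This proves the claims about $U_{k+1}-\E_kU_{k+1}=y_{k+1}(X-\E_kX)$. The second, together with \eqref{mom} and Cauchy--Schwarz for the term $\xi X$, then gives
$$ \E_kX=\frac{w^2aD_k}n+O(\delta/y_k). $$
By \eqref{key}, $|\E_kD_{k+1}|\le(1+\delta)|D_k|+O(\delta/y_k)$. Multiplying by $y_{k+1}=(1-\delta)y_k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{law}]
The function $\phi(u):=\cosh|u|$ is smooth on $\C=\R^2$. Its Hessian has eigenvalues $\cosh|u|$ and $\sinh|u|/|u|$, both at most $\phi(u)$. Also $\phi(u')\le e^t\phi(u)$ whenever $t\ge0$ and $|u'|\le|u|+t$. Taylor expansion about $\E_kU_{k+1}$ and Lemma \ref{one} therefore show that, on the event $|U_k|\le L$,
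$$ \E_k\phi(U_{k+1})\le(1+O(\delta_k))\,\phi(\E_kU_{k+1})\le e^{O(\delta_k)}\phi(U_k). $$
Let $\tau$ be the first $k$ with $|U_k|>L$, or $n$ if there is none. Iterating this bound for the stopped process and using \eqref{delta}, we get $\E\phi(U_\tau)\le(2n)^{O(1)}$. Hence
$$ \P(|U_n|>L)\le\P(|U_\tau|>L)\le\frac{(2n)^{O(1)}}{\cosh L}, $$
which suffices because $L=\log^2n$.
\end{proof}

\subsection{Proof of Proposition \ref{count}}\label{count-sec}

On the half-plane $y\ge1/n$ we have $|D'|\le2n^3$. Apply Proposition \ref{law} at $O(n^6)$ points forming an $n^{-3}$-net of $\Omega$. With overwhelming probability we obtain
\begin{equation}\label{unif}
D(z)=O(L/y)\quad\text{for all }z\in\Omega.
\end{equation}
The rest of the argument is deterministic.

Let $\nu$ be the counting measure of the $\mu_i$ minus $n\rho_{sc}(t)\,dt$. For $t\in\R$ put $\theta=\theta(t):=\arg(z-t)\in(0,\pi)$, and define
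$$ \Theta(z):=\int\theta\,d\nu=\Im\int\log(z-t)\,d\nu(t). $$
This is the imaginary part of a primitive of $D$. Note that $t>E$ exactly when $\theta>\pi/2$, and that $y/(z-t)=\sin\theta\cos\theta-\ii\sin^2\theta$. From $\theta-\sin\theta\cos\theta=2\int_0^\theta\sin^2$ and the symmetry $\theta\mapsto\pi-\theta$, we get
$$ |\pi\mathbf 1_{t>E}-\theta+\sin\theta\cos\theta|\le\pi\sin^2\theta. $$
Integration against $\nu$ gives
\begin{equation}\label{pleijel}
|\pi\nu((E,\infty))-\Theta(z)+y\Re D(z)|\le\pi\int\sin^2\theta\,d|\nu|\le\pi\big(2nyb+y|D(z)|\big).
\end{equation}

Let $|E|\le2$. The quantity
$$ yb=\int\frac{y^2}{(E-t)^2+y^2}\,\rho_{sc}(t)\,dt $$
is continuous and increasing in $y$, tends to $0$ with $y$, and is at least $1/17$ at $y=1$. So there is $y_E\in[1/n,1]$ at which $nyb=L^2$, and the polygonal path from $E+\ii y_E$ through $E+\ii$ to $\ii$ lies in $\Omega$. Integrating \eqref{unif} along this path gives $\Theta(E+\ii y_E)=\Theta(\ii)+O(L\log n)$. Thus \eqref{pleijel}, at $y=y_E$, becomes
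$$ \pi\nu((E,\infty))=\Theta(\ii)+O(L^2)\qquad(|E|\le2). $$
Subtracting the cases $E=\pm2$ shows that only $O(L^2)$ eigenvalues lie outside $(-2,2]$. The case $E=2$ then gives $\Theta(\ii)=O(L^2)$. Hence $\nu((E,\infty))=O(L^2)$ for all real $E$. Since $\nu(\R)=0$, this is the claim. \qed

\subsection{Proof of Proposition \ref{norm}}\label{norm-sec}

Fix $0<\eps<1/3$ and set
$$ d:=n^{-1/3+\eps},\qquad y:=n^{-2/3},\qquad z:=E+\ii y,\qquad\text{where } |E|\ge2+4d^2. $$
We will show that, with overwhelming probability, no eigenvalue lies within $y$ of $E$. This is enough. Indeed, $\|W\|\le\sqrt n\max|\zeta_{ij}|\le n$ with overwhelming probability, so a union bound over $O(n^2)$ values of $E$ gives $\|W\|\le2+4d^2$, and $\eps$ is arbitrary.

From $|z|\le|w|+|w|^{-1}\le2+(|w|^{-1}-1)^2$ and \eqref{yb} we get
\begin{equation}\label{out}
|w|^{-1}\ge1+2d,\qquad b\le y/d\le n^{-1/3}.
\end{equation}
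Take $k=n-1$ in \eqref{RgA}, write $G:=(z-W)^{-1}$, and put
$$ Y:=1+\tfrac1n\|G\|_\HS^2,\qquad Y':=1+\tfrac1n\|R\|_\HS^2,\qquad B:=1+\|Rx\|^2. $$
Then $\E_{n-1}B=Y'$, and \eqref{schur} shows that the last column of $G$ satisfies $\|Ge_n\|^2=|g|^2B$.

We claim that, with overwhelming probability,
\begin{equation}\label{good}
|g|\le\frac1{1+d}\qquad\text{and}\qquad Y=(1+o(d))Y'.
\end{equation}
The estimates in the proof of this claim all hold with overwhelming probability. Proposition \ref{count} and an integration by parts give
$$ |D(z)|\le\int\frac{|\nu((-\infty,t])|}{|z-t|^2}\,dt=O(L^2/y). $$
Hence, by \eqref{step}, \eqref{ward} and \eqref{out},
$$ \tfrac1n\tr R=w+O(L^2n^{-1/3}),\qquad \tfrac1n\|R\|_\HS=O(Ln^{-1/3}). $$
Apply Lemma \ref{quad} conditionally on $W_{n-1}$, with $T=R$ and with $T=R^*R$, noting that $\|R^*R\|_\HS\le\|R\|_\HS^2$. Markov's inequality with large $p$ yields
$$ |h|+|x^*Rx-\tfrac1n\tr R|=O(Ln^{-1/3+\eps/2}),\qquad B\le n^{\eps/2}Y'. $$
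Thus $1/g=z-w+o(d)=1/w+o(d)$, and \eqref{out} gives the bound on $g$. Finally, by \eqref{ward} and \eqref{step},
$$ |Y-Y'|\le\frac{|g|B}{ny}\le n^{-1/3+\eps/2}Y'=o(d)Y'. $$
This proves \eqref{good}.

Now fix an integer $q\ge2$. The variables $Y$, $Y'$ and $\|Ge_n\|^2$ never exceed $1+y^{-2}$, so the event where \eqref{good} fails contributes $o(1)$ to the following expectations. As $Y'$ depends only on $W_{n-1}$,
\begin{align*}
\E\,Y^{q-1}\|Ge_n\|^2&\le\frac{1+o(d)}{(1+d)^2}\,\E\,(Y')^{q-1}B+o(1)\\
&=\frac{1+o(d)}{(1+d)^2}\,\E\,(Y')^q+o(1)\ \le\ (1-d)\,\E Y^q+1.
\end{align*}
The same bound holds for every column of $G$, because the class in Definition \ref{def} is closed under permutations of the indices. Averaging over the columns gives
$$ \E\,Y^{q-1}(Y-1)\le(1-d)\,\E Y^q+1. $$
Since $Y\ge1$, it follows that $d\,\|Y\|_q^q\le2\,\E Y^{q-1}\le2\|Y\|_q^{q-1}$, and so $\|Y\|_q\le2/d$.

An eigenvalue within $y$ of $E$ would force $Y\ge1/(2ny^2)=n^\eps/(2d)$. By Markov's inequality this has probability at most $(4n^{-\eps})^q$, and $q$ is arbitrary. \qed

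\section{Proof of Theorem \ref{four}}\label{four-sec}

We compute $\E\tr W^4$ in two ways.

\begin{lemma}[Fourth moment of the spectrum]\label{trace}
Under the hypotheses of Theorem \ref{four}, $\E\tr W^4=2n-2+m_4+O(1/n)$.
\end{lemma}

\begin{proof}
Expand $\E\tr M_n^4=\sum_{j,k,l,m}\E\,\zeta_{jk}\zeta_{kl}\zeta_{lm}\zeta_{mj}$. If $j\ne l$ and $k\ne m$, then one factor is independent of the others and the term vanishes. Each of the $2n^2(n-1)$ terms in which exactly one of $j=l$, $k=m$ holds equals $1$. The remaining terms sum to $\sum_{j,k}\E|\zeta_{jk}|^4=n(n-1)m_4+O(n)$. Now divide by $n^2$.
\end{proof}

On the other hand, since $|\gamma_i|\le2$,
$$ \mu_i^4=\gamma_i^4+4\gamma_i^3(\mu_i-\gamma_i)+O\big(|\mu_i-\gamma_i|^2+|\mu_i-\gamma_i|^4\big). $$
By Theorem \ref{local}, the expected error terms sum to $O(n^{-1/3+2\eps})=o(1)$. Do the same for the eigenvalues $\mu_i'$ of $M_n'/\sqrt n$ and subtract. Lemma \ref{trace} gives
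$$ \sum_{i=1}^n4\gamma_i^3\,(\E\mu_i-\E\mu_i')=m_4-m_4'+o(1). $$
As $|4\gamma_i^3|\le32$, we obtain $\sum_i|\E\mu_i-\E\mu_i'|\ge\kappa$ for large $n$, which is the first assertion. The second follows from the first, because $\sum_{i=1}^n\hat\imath^{-1/3}n^{-1/6}\le3n^{1/2}$. \qed

\end{document}
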